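\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dca}{\mathcal D}
\newcommand{\Lca}{\mathcal L}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Cross Ratios, Levi Factors and Functoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartnick and Strubel characterized a generalization of the classical cross ratio by its functoriality. Their theorem concerns bounded symmetric domains of tube type, extremal quadruples and balanced tight morphisms. We remove all three restrictions: the classical cross ratio has a unique continuous extension to the transverse quadruples in all flag manifolds of all real semisimple Lie groups which is functorial under all morphisms. It takes values in the abelianized Levi factor of the simply connected group. We also prove that it is universal: every invariant cross ratio on a flag manifold, with values in any abelian group and with no regularity assumption, is a homomorphic image of it. As an application we classify the functorial cross ratios on Shilov boundaries of arbitrary bounded symmetric domains.
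\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study three questions about generalizations of the classical cross ratio
\[[x:y:z:t]=\frac{(x-t)(z-y)}{(z-t)(x-y)}.\]
\begin{itemize}
\item[(i)] For which groups, boundaries and quadruples does functoriality single out one generalization?
\item[(ii)] What are all the invariant cross ratios on a given boundary?
\item[(iii)] What do the answers say about bounded symmetric domains?
\end{itemize}
The starting point for (i) is the main theorem of Hartnick and Strubel \cite[Thm.~1.1]{HS}. They consider Shilov boundaries $\check S$ of bounded symmetric domains of \emph{tube type}, and \emph{extremal} quadruples in $\check S$, meaning that all triples have maximal or minimal Maslov index. On these they construct a real cross ratio. They characterize it by invariance, functoriality under \emph{balanced tight} holomorphic morphisms, a product rule, and agreement with the classical cross ratio on the circle. Their uniqueness proof rests on the fact that an extremal quadruple lies in the boundary of a polydisc. This fails for general quadruples, and so does uniqueness under their axioms (Section \ref{Hyp}).

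We work in the following setting. A \emph{flag datum} $X=(G,P^+,P^-)$ consists of a connected, simply connected real semisimple Lie group $G$ and two opposite parabolic subgroups. Put $X^\pm=G/P^\pm$, with base points $o^\pm$, and
\[L=P^+\cap P^-,\qquad \Lambda_X=L/[L,L].\]
A pair $(x,y)$ is \emph{transverse}, written $x\pitchfork y$, if it lies in the open orbit $G.(o^+,o^-)$. Let
\[X^{[4]}=\{(x,y,z,t)\in (X^+\times X^-)^2\mid x\pitchfork y,\ x\pitchfork t,\ z\pitchfork y,\ z\pitchfork t\}.\]
A \emph{morphism} $f:X\to X'$ is any continuous homomorphism $G\to G'$ with $f(P^\pm)\subset P'^\pm$. It induces maps $f:X^{[4]}\to X'^{[4]}$ and $f_*:\Lambda_X\to\Lambda_{X'}$. Every tight homomorphism of Hermitian groups, balanced or not and holomorphic or not, gives a morphism of Shilov boundaries \cite{BIW}.

Abelian groups other than subgroups of $\C^\times$ are written additively. A \emph{cross ratio} on $X$ with values in an abelian group $A$ is a $G$-invariant function $b:X^{[4]}\to A$ which satisfies each of the identities
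\begin{equation}\label{Cocycle}
\begin{aligned}
b(x,y,z,t)&=b(x,y,z,s)+b(x,s,z,t),\\
b(x,y,z,t)&=b(x,y,w,t)+b(w,y,z,t)
\end{aligned}
\end{equation}
whenever its terms are defined. No regularity is part of this definition.

\begin{theorem}\label{Main}
Every flag datum $X$ carries a continuous cross ratio $B_X:X^{[4]}\to\Lambda_X$, in such a way that:
\begin{itemize}
\item[(i)] $B_X$ is $G$-invariant.
\item[(ii)] $B_{X'}\circ f=f_*\circ B_X$ for every morphism $f:X\to X'$.
\item[(iii)] On $\CP^1$, where $\Lambda=\C^\times$, it is the classical cross ratio.
\end{itemize}
Conversely, let $C_X:X^{[4]}\to\Lambda_X$ be a family of functions with properties {\rm (i)--(iii)}. If the $C_X$ are continuous, or if they satisfy \eqref{Cocycle}, then $C_X=B_X$ for all $X$. For continuous families, {\rm (iii)} may be replaced by $C_{S^1}=B_{S^1}$; here $B_{S^1}$ is a logarithm of the classical cross ratio on the circle.
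\end{theorem}

(The proof is completed in Section \ref{MainProof}.)

No product rule is needed, since projections are morphisms. Without continuity and without \eqref{Cocycle}, we prove that (i)--(iii) determine $B_X$ up to one integer for each Shilov boundary onto which $X$ projects. We do not know whether this ambiguity really occurs. Continuity is also needed in the theorem of Hartnick and Strubel, where it is used tacitly (Section \ref{Hyp}).

The answer to (ii) is that $B_X$ accounts for everything.

\begin{theorem}\label{Universal}
Let $X$ be a flag datum and $A$ an abelian group. Every cross ratio $b:X^{[4]}\to A$ is of the form $b=\chi\circ B_X$ for a unique homomorphism of abstract groups $\chi:\Lambda_X\to A$.
\end{theorem}

(The proof occupies Section \ref{SecUniv}.)

This classification is explicit. By Proposition \ref{Structure}, the group $\Lambda_X$ has one factor for each simple restricted root defining $P^+$, and this factor is one of
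\[\R_{>0},\qquad \R^\times,\qquad \C^\times,\qquad \R+i\pi\Z,\qquad \C.\]
In the first three cases the corresponding coordinate of $B_X$ is pulled back from a projective space. In the last two it is pulled back from the Shilov boundary of an irreducible bounded symmetric domain $\Dca$, where it is given in terms of the generic norm $h$ by
\begin{equation}\label{LogCR}
\Lca_\Dca(x,y,z,t)=\log h(t,x)+\log h(y,z)-\log h(t,z)-\log h(y,x).
\end{equation}
Formula \eqref{LogCR} makes sense for reducible domains as well. It leads to the following answer to (iii), which involves only balanced tight morphisms (Definition \ref{Balanced}).

\begin{theorem}\label{Hermitian}
Let $A$ be an abelian group, and suppose that a cross ratio $b_\Dca:\check S^{[4]}\to A$ is given for every bounded symmetric domain $\Dca$, of tube type or not. The family $\{b_\Dca\}$ is preserved by all balanced tight morphisms if and only if there is a homomorphism $\psi:\C\to A$ with
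\[b_\Dca=\psi(\Lca_\Dca/\rk\Dca)\quad\text{for all }\Dca.\]
In particular, $\exp(\Lca_\Dca/\rk\Dca)$ is the only such $\C^\times$-valued family which equals the Kor\'anyi--Reimann cross ratio $\exp\Lca_{\BB^2}$ on $S^3=\partial\BB^2$. It satisfies the four axioms of \cite{HS} on all of $\check S^{[4]}$, and on extremal quadruples in tube type it is the cross ratio of Hartnick and Strubel.
\end{theorem}

(The proof is given in Section \ref{HermProof}.)

Many cross ratios have been constructed before. Formula \eqref{LogCR} goes back to Kor\'anyi and Reimann \cite{KR} for balls and to Clerc and {\O}rsted \cite{CO} in tube type; for the underlying kernel in general see \cite{Clerc,Wienhard}. Cross ratios pulled back from projective spaces are studied in \cite{Labourie,BGLPW}, and Beyrer \cite{Beyrer} defines real vector valued cross ratios on all flag manifolds. Closest to $B_X$ is the cross ratio of Grama, Quint and Xiao \cite{GQX}, with values in the abelianization of the algebraic Levi factor. Our definition applies this idea in the simply connected group, which retains the branch of the logarithm in \eqref{LogCR}. It is also close to the use of projectivities by Kramer and Tent \cite{KT}. Our contribution is thus not the construction, but the uniqueness and classification statements. The reduction of a central extension to rank one subgroups in Section \ref{SecUniv} follows a strategy of Steinberg \cite{Steinberg} and Deodhar \cite{Deodhar}, although we do not use their results.

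Section \ref{Prelims} collects the structure theory that we need. In Section \ref{SecConstr} we define $B_X$ and compute $\Lambda_X$. Section \ref{SecUniv} treats universality, and Section \ref{SecChar} the two functorial characterizations.

\section{Preliminaries on flag manifolds}\label{Prelims}

We first describe $\Lambda_X$ in terms of rank one subgroups, and then recall some facts on bounded symmetric domains. The structure theory is that of \cite[Ch.~VI, VII]{Knapp}, pulled back from the adjoint group.

\subsection{Levi factors}
We have $P^\pm=L\ltimes N^\pm$, and multiplication maps $N^-\times L\times N^+$ diffeomorphically onto a dense open subset of $G$. Hence $P^+$ and $P^-$ generate $G$, and any finitely many points of $X^\pm$ have a common transverse point in $X^\mp$. Connected semisimple Lie groups are perfect as abstract groups.

\begin{lemma}\label{Commutators}
If $a\in G$ normalizes a connected Lie subgroup $R$ and $\Ad(a)$ has no eigenvalue $1$ on its Lie algebra, then the commutators $[a,u]$, $u\in R$, generate $R$.
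\end{lemma}
\begin{proof}
The map $u\mapsto[a,u]$ is a local diffeomorphism of $R$ at the identity.
\end{proof}

In particular $N^\pm\subset[P^\pm,P^\pm]$. So $\Lambda_X$ is also the abelianization of $P^+$ and of $P^-$; we write $[p]$ for the class of $p\in P^\pm$. It is a Lie group with Lie algebra $\fr l/[\fr l,\fr l]$. Indeed, if $L_\C$ is the corresponding Levi factor of the complex adjoint group, then $[L,L]$ lies between the closed group $\Ad^{-1}[L_\C,L_\C]$ and its identity component, so it is closed.

\subsection{Rank one subgroups}\label{RankOneSub}
Choose opposite minimal parabolics $P_0^\pm\subset P^\pm$. Let $\Delta$ be the set of simple restricted roots and $\Theta=\{\alpha\in\Delta\mid\fr g_\alpha\subset\fr n^+\}$. For $\alpha\in\Delta$ the root spaces $\fr g_{\pm\alpha}$ generate a simple Lie algebra $\fr g(\alpha)$ of real rank one. We distinguish three types:
\begin{itemize}
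\item[(a)] $\fr{so}(n,1)$ with $n\ge4$, $\fr{sp}(n,1)$ with $n\geq2$, and $\fr f_{4(-20)}$;
\item[(b)] $\fr{sl}_2(\C)$;
\item[(c)] $\fr{su}(n,1)$ with $n\ge1$, including $\fr{sl}_2(\R)$.
\end{itemize}
The simply connected group $G_\alpha$ of $\fr g(\alpha)$ gives a flag datum $X_\alpha=(G_\alpha,P^+_\alpha,P^-_\alpha)$ and a morphism $\iota_\alpha:X_\alpha\to X$. The flag manifold of $G_\alpha$ is a sphere, so its Levi factor $L_\alpha$ is connected unless $\fr g(\alpha)\cong\fr{sl}_2(\R)$. In that case $L_\alpha\cong\R\times\Z$. In type (a), $L_\alpha$ is the product of $\R$ and a connected semisimple group, so $\Lambda_{X_\alpha}\cong\R$. For $\fr{su}(n,1)$ with $n\ge2$ we have $\dim\Lambda_{X_\alpha}=2$.

\begin{lemma}\label{Generation}
The homomorphism $\prod_{\alpha\in\Theta}\Lambda_{X_\alpha}\to\Lambda_X$ is surjective and a local isomorphism.
\end{lemma}
\begin{proof}
Each white node of the Satake diagram of $\fr g$ restricts to an element of $\Delta$. The coroots of the white nodes over $\Theta$ form a basis of $(\fr l/[\fr l,\fr l])_\C$. The Satake diagram of $\fr g(\alpha)$ consists of the white nodes over $\alpha$ and the black nodes joined to them through black nodes. So the map is an isomorphism on Lie algebras.

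It remains to reach all components. The group $\pi_0(\Lambda_X)$ is a quotient of $\pi_0(P^+)\cong\pi_1(X^+)$. The Bruhat cells form a CW decomposition of $X^+$. Its $1$-skeleton is the wedge of the circles $\iota_\alpha(X_\alpha^+)$ with $\alpha\in\Theta$ and $\fr g(\alpha)\cong\fr{sl}_2(\R)$; see \cite{DKV,Wiggerman}. Hence the images of the groups $\pi_0(P^+_\alpha)$ generate $\pi_0(P^+)$.
\end{proof}

By \cite[App.~C]{Knapp}, a simple real Lie algebra is Hermitian if and only if its restricted root system is $C_r$ or $BC_r$, $r\ge1$, and the longest roots have multiplicity one. Type $C_r$ corresponds to tube type. The Shilov boundary is the flag manifold with $\Theta=\{\alpha\}$, where $\alpha$ is the long simple root of $C_r$ or the short simple root of $BC_r$. We call such a root of a simple factor of $\fr g$ a \emph{Shilov root}.

\begin{lemma}\label{Odd}
If $\alpha\in\Delta$ is of type {\rm (c)} and is not a Shilov root, then $\fr g(\alpha)\cong\fr{sl}_2(\R)$ and $\alpha(\beta^\vee)$ is odd for some restricted root $\beta$.
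\end{lemma}
\begin{proof}
If $\fr g(\alpha)\cong\fr{su}(n,1)$ with $n\geq 2$, then $2\alpha$ is a root of multiplicity one, so $\alpha$ is a Shilov root. If $n=1$, then $\alpha$ has multiplicity one and $2\alpha$ is not a root. Such a simple root has only even Cartan integers exactly when it is the long simple root of a component $C_r$, $r\ge1$. It is then a Shilov root.
\end{proof}

\subsection{Bounded symmetric domains}\label{Domains}
For the following facts see \cite{Loos,Clerc,Wienhard}. We realize a bounded symmetric domain $\Dca$ of rank $r$ as the unit ball of a positive Hermitian Jordan triple system. Every element can be written as $z=\sum_{j=1}^r\lambda_jc_j$ with a frame $(c_j)$ of orthogonal minimal tripotents, and $\check S$ consists of the tripotents of rank $r$. The generic norm $h(z,w)$ is the polynomial in $z$ and $\bar w$ determined by
\begin{equation}\label{Norm}
h(z,z)=\prod_{j=1}^r(1-|\lambda_j|^2).
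\end{equation}
It has no zeros on $\Dca^2$, and $x,y\in\check S$ are transverse if and only if $h(x,y)\neq0$. The set $\{h\ne0\}\subset\overline\Dca\times\overline\Dca$ is thus star-shaped. We let $\log h$ be the continuous logarithm on it which vanishes at the origin.

Fix a frame. We regard $\check S$ as the flag datum given by the universal cover of ${\rm Aut}(\Dca)^0$ and the stabilizers of $o^\pm=\pm\sum c_j$.

Suppose that $\Dca$ is irreducible. Then its Bergman kernel is a constant multiple of $h^{-\nu}$ for some $\nu>0$. The elements of $\Dca$ orthogonal to $c=c_1+\dots+c_{r-1}$ form a ball $\BB^n$, with $n=1$ exactly in tube type. We obtain a subdomain
\begin{equation}\label{Subdomain}
\D^{r-1}\times\BB^n\subset\Dca
\end{equation}
of rank $r$. For the Shilov root $\alpha$ we have $X_\alpha=\partial\BB^n$, and $\iota_\alpha$ is given on $X_\alpha^\pm$ by $\xi\mapsto\pm c+\xi$.

\section{Construction of generalized cross ratios}\label{SecConstr}

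We first express cross ratios through functions of two variables. We then define $B_X$, identify it on projective spaces and Shilov boundaries, and use these two cases to compute $\Lambda_X$.

\subsection{Potentials}
Let $T\subset X^+\times X^-$ be the set of transverse pairs. For $\phi:X^+\sqcup X^-\to A$ and $k:T\to A$ put
\[\delta\phi(x,y)=\phi(x)-\phi(y),\qquad dk(x,y,z,t)=k(x,t)+k(z,y)-k(z,t)-k(x,y).\]
We call $k$ a \emph{potential} of $dk$.

\begin{lemma}\label{Potential}
\begin{itemize}
\item[(i)] $\delta\phi=0$ if and only if $\phi$ is constant.
\item[(ii)] $dk=0$ if and only if $k=\delta\phi$ for some $\phi$.
\item[(iii)] A function $b:X^{[4]}\to A$ satisfies \eqref{Cocycle} if and only if it has a potential.
\end{itemize}
\end{lemma}
\begin{proof}
The ``if'' parts are immediate. The bipartite graph with edge set $T$ is connected, which gives (i).

Let $Z\subset\Z[T]$ be its group of cycles. Thus $c=\sum n_i(x_i,y_i)$ lies in $Z$ if the formal sums $\sum n_ix_i$ and $\sum n_iy_i$ vanish. Call $(z,t)\in T$ \emph{admissible} for this expression if $z\pitchfork y_i$ and $x_i\pitchfork t$ for all $i$. Admissible pairs exist, and for each of them
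\[c=-\sum n_i\big((x_i,t)+(z,y_i)-(z,t)-(x_i,y_i)\big).\]
So $dk=0$ implies that $k$ vanishes on all cycles. Summing $k$ along paths gives (ii).

For (iii) put $\beta(c)=-\sum n_ib(x_i,y_i,z,t)$. If $(w,t)$ is also admissible, the two sums differ by $\sum n_ib(w,y_i,z,t)$, which vanishes as $\sum n_iy_i=0$. In the same way one may change $t$. Two admissible pairs $(z,t)$, $(z',t')$ are linked through $(w,t)$, $(w,t')$, where $w$ is transverse to $t$, $t'$ and all $y_i$. Hence $\beta:Z\to A$ is a well-defined homomorphism.

By \eqref{Cocycle}, $b$ vanishes when $x=z$ or $y=t$. For the cycle $c=(x,t)+(z,y)-(z,t)-(x,y)$ the pair $(z,t)$ is itself admissible, and we get $\beta(c)=b(x,y,z,t)$. Finally $\Z[T]/Z$ embeds in $\Z[X^+\sqcup X^-]$, so it is free and $Z$ is a direct summand. Any extension of $\beta$ to $\Z[T]$ is a potential of $b$.
\end{proof}

\subsection{Definition and functoriality}
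Write $o=(o^+,o^-)$.

\begin{definition}
Given $(x,y,z,t)\in X^{[4]}$, choose $g_1,\dots,g_4\in G$ with
\[g_1o=(x,y),\quad g_2o=(z,y),\quad g_3o=(z,t),\quad g_4o=(x,t),\]
and put
\[B_X(x,y,z,t)=[g_1^{-1}g_2]+[g_2^{-1}g_3]+[g_3^{-1}g_4]+[g_4^{-1}g_1].\]
\end{definition}

The four elements in brackets lie alternately in $P^-$ and $P^+$. Replacing $g_i$ by $g_i\ell$ with $\ell\in L$ adds $[\ell]$ to one term and subtracts it from another, so $B_X$ is well defined. It is continuous because $G\to T$ has local sections. Properties (i) and (ii) of Theorem \ref{Main} follow by using the elements $gg_i$ and $f(g_i)$ respectively.

We call $k:T\to A$ \emph{automorphic} if there is a function $j:G\times(X^+\sqcup X^-)\to A$ with
\[j(gg',v)=j(g,g'v)+j(g',v),\qquad k(gx,gy)=k(x,y)+j(g,x)-j(g,y).\]
In that case $k+\delta\phi$ is automorphic too, with cocycle $j(g,v)+\phi(gv)-\phi(v)$.

\begin{lemma}\label{Automorphic}
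A function $k:T\to A$ is automorphic if and only if $dk=\chi\circ B_X$ for a homomorphism $\chi:\Lambda_X\to A$; one can take $\chi([\ell])=-j(\ell,o^\pm)$. In particular $B_X$ is a cross ratio. Moreover, the values of $B_X$ generate $\Lambda_X$.
\end{lemma}
\begin{proof}
Let $\chi$ be a homomorphism, and let $u^\pm:G\to A$ satisfy
\begin{equation}\label{Equiv}
u^\pm(gp)=u^\pm(g)-\chi([p])\qquad(p\in P^\pm).
\end{equation}
Such functions exist, since they can be prescribed on coset representatives. Then $k_u(go)=u^+(g)-u^-(g)$ is well defined, and
\begin{align*}
dk_u&=\big(u^-(g_1)-u^-(g_2)\big)+\big(u^+(g_2)-u^+(g_3)\big)\\
&\quad+\big(u^-(g_3)-u^-(g_4)\big)+\big(u^+(g_4)-u^+(g_1)\big)=\chi\circ B_X.
\end{align*}
The function $k_u$ is automorphic, with $j(g,g'o^\pm)=u^\pm(gg')-u^\pm(g')$. By Lemma \ref{Potential}, so is every potential of $\chi\circ B_X$.

Conversely let $k$ be automorphic. The homomorphisms $p\mapsto-j(p,o^\pm)$ on $P^\pm$ agree on $L$, since $L$ fixes $o$. They define $\chi$. The functions $u^\pm(g)=j(g,o^\pm)$ satisfy \eqref{Equiv}, and $k=k_u+k(o)$.

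For the last claim it suffices to show that $\chi\circ B_X=0$ implies $\chi=0$. In this case $k_u=\delta\phi$, so we may define
\[F(g)=u^+(g)-\phi(go^+)=u^-(g)-\phi(go^-).\]
Then $F(gp)=F(g)-\chi([p])$ for $p\in P^+\cup P^-$. As these elements generate $G$, the function $F-F(1)$ is a homomorphism. It vanishes because $G$ is perfect, whence $\chi=0$.
\end{proof}

\subsection{Projective spaces and Shilov boundaries}

\begin{example}\label{Projective}
For a complex vector space $V$ of dimension at least $2$, let $\PP(V)$ be the flag datum given by ${\rm SL}(V)$, a line and a complementary hyperplane. The action of $L$ on the line identifies $\Lambda$ with $\C^\times$. Represent lines by vectors and hyperplanes by linear forms. Then $k(x,y)=y(x)$ is automorphic, and Lemma \ref{Automorphic} gives
\[B_{\PP(V)}(x,y,z,t)=\frac{t(x)\,y(z)}{t(z)\,y(x)}.\]
For $V=\C^2$ this is $[x:y:z:t]$. The existence part of Theorem \ref{Main} is now proved.
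\end{example}

\begin{proposition}\label{Shilov}
Let $\Dca$ be irreducible with Shilov root $\alpha$. Then $\Lca_\Dca=\chi_\Dca\circ B_{\check S}$, where $\chi_\Dca$ is an isomorphism of Lie groups from $\Lambda_{\check S}$ onto $\R+i\pi\Z$ in tube type, and onto $\C$ otherwise. The map $(\iota_\alpha)_*$ is an isomorphism.
\end{proposition}
\begin{proof}
Automorphisms of $\Dca$ extend holomorphically beyond $\overline\Dca$. Let $J(g,z)$ be $1/\nu$ times the logarithm of the Jacobian determinant of $g$ at $z$, continuous on the simply connected space $G\times\overline\Dca$ and zero for $g=1$. It is a cocycle, and the transformation rule of the Bergman kernel gives
\[\log h(gy,gx)=\log h(y,x)+J(g,y)+\overline{J(g,x)}.\]
So the potential $k(x,y)=\log h(y,x)$ of $\Lca_\Dca$ is automorphic. Lemma \ref{Automorphic} yields a continuous $\chi_\Dca$, whose image is generated by the values of $\Lca_\Dca$.

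For the disc, $h(y,x)=1-y\bar x$. Thus $\exp\Lca_\D$ is the classical cross ratio, with range $\R^\times$, and $|{\rm Im}\,\Lca_\D|<2\pi$. Hence the image of $\chi_\D$ is $\R+i\pi\Z$. A continuous surjective endomorphism of $\R\times\Z$ is bijective, which settles this case.

For $\BB^n$ with $n\ge2$ the group $\Lambda$ is connected and two-dimensional. Its image is a real subspace of $\C$, and it contains $\R+i\pi\Z$ because $\D\subset\BB^n$. So $\chi_{\BB^n}$ is a covering of $\C$, hence an isomorphism.

In general $h(-c+\eta,c+\xi)=2^{r-1}h_{\BB^n}(\eta,\xi)$ on \eqref{Subdomain}. Therefore $\Lca_\Dca\circ\iota_\alpha=\Lca_{\BB^n}$, and so $\chi_\Dca\circ(\iota_\alpha)_*=\chi_{\BB^n}$. Since $(\iota_\alpha)_*$ is onto by Lemma \ref{Generation}, both claims follow.
\end{proof}

From now on we identify $B_{\check S}$ with $\Lca_\Dca$ for irreducible $\Dca$.

\subsection{The group of values}
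For $\alpha\in\Theta$ choose a white node over $\alpha$, and let $V_\alpha$ be the corresponding fundamental representation of $\fr g_\C$. The highest weight line and the sum of the other weight spaces define a morphism $X\to\PP(V_\alpha)$. If $\alpha$ is not a Shilov root, we call this morphism $\pi_\alpha$. If it is, we let $\pi_\alpha$ be the projection of $X$ onto the Shilov boundary of the simple factor containing $\alpha$.

\begin{proposition}\label{Structure}
The maps $(\pi_\alpha)_*$ define an isomorphism $\Lambda_X\cong\prod_{\alpha\in\Theta}\Lambda_\alpha$, where
\[\Lambda_\alpha=\begin{cases}
\R_{>0}&\text{in type {\rm (a)}},\\
\C^\times&\text{in type {\rm (b)}},\\
\R^\times&\text{in type {\rm (c)}, if $\alpha$ is not a Shilov root},\\
\R+i\pi\Z&\text{for a Shilov root of tube type},\\
\C&\text{for any other Shilov root}.
\end{cases}\]
\end{proposition}
\begin{proof}
For $\beta\ne\alpha$ the morphism $\pi_\alpha\iota_\beta$ maps the perfect group $G_\beta$ into the Levi factor of the target, so $(\pi_\alpha\iota_\beta)_*$ is trivial. By Lemma \ref{Generation} it now suffices to show that $(\pi_\alpha\iota_\alpha)_*$ has image $\Lambda_\alpha$, and that its kernel is killed by $(\iota_\alpha)_*$.

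For Shilov roots this is Proposition \ref{Shilov}. In type (a) the map is a non-trivial positive character of $\R$. In type (b) the highest weight vector generates the standard module of ${\rm SL}_2(\C)$ or its conjugate. In both cases we get an isomorphism onto $\Lambda_\alpha$.

In the remaining case $\fr g(\alpha)$ is spanned by an $\fr{sl}_2$-triple $(E,\alpha^\vee,F)$, and $L_\alpha=\langle\gamma\rangle\times\exp(\R\alpha^\vee)$ with $\gamma=\exp\pi(E-F)$. The highest weight vector generates the standard module. So the image is $\R^\times$ and the kernel is $\langle\gamma^2\rangle$. Take $\beta$ as in Lemma \ref{Odd} and an $\fr{sl}_2$-triple $(E',\beta^\vee,F')$, and put $m=\exp\pi(E'-F')\in G$. Then $\Ad(m)=\exp(\pi i\,{\rm ad}\,\beta^\vee)$ acts on each restricted root space by a sign. Hence $m\in L$, and $m$ negates $E$ and $F$. So $m$ conjugates $\iota_\alpha(\gamma)$ to its inverse, and $\iota_\alpha(\gamma)^2$ is a commutator in $L$.
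\end{proof}

\section{Universality of generalized cross ratios}\label{SecUniv}

This section proves Theorem \ref{Universal}. Uniqueness of $\chi$ follows from Lemma \ref{Automorphic}, so only existence is at stake. In rank one we solve a functional equation for the potential. In general we attach a central extension of $G$ to the cross ratio, and split it by means of the rank one case.

\subsection{The rank one case}\label{RankOne}
Let $G$ be simple of real rank one, and let $P^+=M\exp(\fr a)N$ be a minimal parabolic. We identify both $X^\pm$ with the boundary sphere, so that transverse means distinct, and write $o^+=\infty$, $o^-=0$.

Call a pair of distinct points \emph{finite} if neither is $\infty$, and call a potential \emph{normalized} if it vanishes on all other pairs. Any potential $k$ can be normalized by subtracting some $\delta\phi$; on finite pairs this gives $k(x,y)-k(x,\infty)-k(\infty,y)$. Adding a constant on the finite pairs does not change $dk$.

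Let $k$ be a normalized potential of the cross ratio $b$. By invariance of $b$ and Lemma \ref{Potential}, for each $g\in G$ there are functions $\phi^\pm$ on the sphere with
\[k(gx,gy)=k(x,y)+\phi^+(x)-\phi^-(y).\]
If $g$ fixes $\infty$, then inserting $y=\infty$ and $x=\infty$ shows that $\phi^\pm$ are constant away from $\infty$. So there is a homomorphism $\theta:P^+\to A$ such that on finite pairs
\begin{equation}\label{Homog}
k(px,py)=k(x,y)+\theta(p).
\end{equation}
It vanishes on $N$, and on every element fixing a finite pair. If $g=w$ exchanges $0$ and $\infty$, then inserting $y=0$ and $x=0$ gives a constant $\kappa$ with
\begin{equation}\label{Inversion}
k(wx,wy)=k(x,y)-k(x,0)-k(0,y)+\kappa\qquad(x,y\ne0,\infty).
\end{equation}

\medskip\noindent\emph{Type (b).}
The group $P^+$ acts on $\C$ as the affine group. By \eqref{Homog} we have $k(x,y)=\chi(x-y)+k(1,0)$ for a homomorphism $\chi:\C^\times\to A$. Thus $b=\chi\circ B_{\CP^1}$.

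\medskip\noindent\emph{Type (c).}
The Cayley transform $(\xi',\xi_n)\mapsto(\sqrt2\,\xi',1+\xi_n)/(1-\xi_n)$ identifies $\partial\BB^n\setminus\{\infty\}$ with
\[\{(\zeta,\tau)\in\C^{n-1}\times\C\mid 2\,{\rm Re}\,\tau=|\zeta|^2\}.\]
Put
\[H(x,y)=\bar\tau_x+\tau_y-\langle\zeta_y,\zeta_x\rangle=\frac{2h(y,x)}{h(y,\infty)h(\infty,x)}.\]
Then ${\rm Re}\,H\ge0$, and the principal logarithm of $H$, extended by zero, is a normalized potential of $\Lca_{\BB^n}$.

The group $MN$ acts transitively on the finite pairs with a given value of $H$, since $N$ moves $y$ to $0$ and $M$ acts on $\zeta$ as ${\rm U}(n-1)$. As $M$ fixes $0$ and $(0,i)$, the character $\theta$ vanishes on $MN$. The group $\exp(\fr a)$ scales $H$ by arbitrary positive factors. So \eqref{Homog} gives
\begin{equation}\label{Ansatz}
k=\eta_1(\log|H|)+F(\arg H)
\end{equation}
with a homomorphism $\eta_1:\R\to A$ and some function $F$.

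If $n=1$, then $\arg H=\pm\pi/2$. Extend $\eta_1$ to $\chi:\R+i\pi\Z\to A$ by $\chi(i\pi)=F(\pi/2)-F(-\pi/2)$. Then $k-\chi(\log H+i\pi/2)$ is constant on finite pairs, so $b=\chi\circ\Lca_\D$.

Let $n\geq2$. Then $F$ is defined on $[-\pi/2,\pi/2]$, and we may assume $F(0)=0$. The automorphism $w(\zeta,\tau)=(\zeta/\tau,1/\tau)$ satisfies
\[H(wx,wy)=\frac{H(x,y)}{H(x,0)H(0,y)}.\]
Let $u,v,v'$ be the arguments of $H(x,y)$, $H(x,0)$, $H(0,y)$. If $|u-v-v'|\le\pi/2$, then \eqref{Inversion} reads
\[F(u-v-v')=F(u)-F(v)-F(v')+\kappa.\]
For $x=(\zeta,\frac12)$ and $y=(-\zeta,\frac12)$ with $|\zeta|=1$ all three arguments vanish, so $\kappa=0$. Next take $\zeta_x\neq0$ and $y=(0,\pm is)$ with $s>0$. Then $v'=\pm\pi/2$, $v=\arg\bar\tau_x$ and $u=\arg(\bar\tau_x\pm is)$. With $I=(-\pi/2,\pi/2)$ we obtain
\begin{equation}\label{Cauchy}
F(u)-F(v)=F(u-v\mp\tfrac\pi2)+F(\pm\tfrac\pi2)\quad\text{for all }u,v\in I\text{ with }\pm(u-v)>0.
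\end{equation}
Thus $F(u)-F(v)$ depends only on $u-v$, and $F(u+v)=F(u)+F(v)$ whenever $u,v,u+v\in I$. So $F|_I$ extends to a homomorphism $\eta_2:\R\to A$. Inserting this in \eqref{Cauchy} shows that also $F(\pm\pi/2)=\eta_2(\pm\pi/2)$. Hence $b=\chi\circ\Lca_{\BB^n}$ with $\chi(u+iv)=\eta_1(u)+\eta_2(v)$.

\medskip\noindent\emph{Type (a).}
Here $M$ is perfect, so $\theta$ factors through $\exp(\fr a)\cong\R$. The Gromov product based at a point of the symmetric space is automorphic, with $j$ given by Busemann functions. Let $k_0$ be its normalization. The character of $k_0$ in \eqref{Homog} is, up to sign, the signed translation length on $\exp(\fr a)$. Subtracting $\eta\circ k_0$ from $k$ for a suitable homomorphism $\eta:\R\to A$, we may by Lemma \ref{Automorphic} assume $\theta=0$. We claim that $k$ is then constant on finite pairs, so that $b=0$.

For $\fr{so}(n,1)$ the group $P^+$ is transitive on finite pairs, and we are done. In the other two cases fix unit vectors $U\in\fr g_\alpha$ and $Z\in\fr g_{2\alpha}$. We use two classical facts:
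\begin{itemize}
\item $U$, $Z$ and their images under the Cartan involution generate a copy of $\fr{su}(2,1)$ \cite[Ch.~IX, Thm.~3.1]{Helgason};
\item $M$ is transitive on the product of the unit spheres of $\fr g_\alpha$ and $\fr g_{2\alpha}$ \cite{Kostant}.
\end{itemize}
By the first fact we can restrict $k$ to a sphere $S^3$ through $0$ and $\infty$. By type (c) and $\theta=0$, the restriction is $\eta_2(\arg H)$ plus a constant. On the pairs $(\exp(sU+tZ).0,\,0)$ the function $\arg H$ takes all values in $[-\pi/2,\pi/2]$, and it is odd in $t$. By the second fact, some element of $M$ fixes $U$ and negates $Z$. Hence $\eta_2(2u)=0$ for $|u|\le\pi/2$, and so $\eta_2=0$. Again by the second fact, every finite pair is $P^+$-equivalent to one of these pairs. This proves the claim, and Theorem \ref{Universal} in rank one.

\subsection{The central extension of a cross ratio}
Let $X$ be arbitrary and let $k$ be a potential of the cross ratio $b$. Define a group
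\[\widehat G=\{(g,\phi)\mid g\in G,\ k\circ g-k=\delta\phi\},\qquad(g,\phi)(g',\phi')=(gg',\phi\circ g'+\phi').\]
By Lemma \ref{Potential} and invariance of $b$, this is a central extension of the abstract group $G$ by $A$. It splits if and only if $k$ is automorphic. By Lemma \ref{Automorphic}, we therefore have to find a splitting.

For $p\in P^\pm$ let $s(p)$ be the lift $(p,\phi)$ with $\phi(o^\pm)=0$. The two definitions agree on $L$, and $s$ is a homomorphism on each of $P^+$ and $P^-$.

\begin{lemma}\label{Lift}
Let $f:X'\to X$ be a morphism. If Theorem \ref{Universal} holds for $X'$, then $f$ lifts to a homomorphism $G'\to\widehat G$.
\end{lemma}
\begin{proof}
The potential $k\circ f$ of $b\circ f$ is automorphic, say with cocycle $j$. If $(f(g),\phi)$ is a lift of $f(g)$, then $\phi\circ f-j(g,\cdot)$ is constant by Lemma \ref{Potential}(i). Choose the lift for which this constant is zero. The cocycle identity for $j$ shows that this choice is multiplicative.
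\end{proof}

\subsection{The general case}
By Lemma \ref{Lift} for the morphism $(G,P_0^+,P_0^-)\to X$, it suffices to treat minimal parabolics. So assume $\Theta=\Delta$.

By Section \ref{RankOne} and Lemma \ref{Lift}, each $\iota_\alpha$ lifts to a homomorphism $\sigma_\alpha:G_\alpha\to\widehat G$. We suppress $\iota_\alpha$ from the notation. Two lifts of a homomorphism differ by a homomorphism to $A$. So there are homomorphisms $\theta_\alpha:\Lambda_{X_\alpha}\to A$ with
\[\sigma_\alpha(p)=s(p)\,\theta_\alpha([p])\qquad(p\in P_\alpha^\pm).\]
By Lemma \ref{Generation} they combine to a local homomorphism $\theta$, defined near $0\in\Lambda_X$, which agrees with each $\theta_\alpha$ near $0$. For $g=v\ell u\in N^-LN^+$ near the identity, put
\[\sigma(g)=s(v)s(\ell)s(u)\,\theta([\ell]).\]

\begin{lemma}\label{Local}
For $g\in G$, $m\in L$ and $q\in G_\alpha$ in suitable neighbourhoods of the identity,
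\[\sigma(gm)=\sigma(g)\sigma(m),\qquad\sigma(gq)=\sigma(g)\sigma_\alpha(q).\]
\end{lemma}
\begin{proof}
The first identity follows from $gm=v(\ell m)(m^{-1}um)$.

For the second write $N^+=N_\alpha^+\ltimes R$, where $R$ corresponds to the positive roots not proportional to $\alpha$. The group $G_\alpha$ normalizes $R$. We claim that
\begin{equation}\label{Conj}
\sigma_\alpha(q)^{-1}s(u)\sigma_\alpha(q)=s(q^{-1}uq)\qquad(u\in R).
\end{equation}
Take $a=\exp Y$, where $\alpha(Y)=0$ and the other simple roots are positive on $Y$. Then $a$ commutes with $G_\alpha$. By Lemma \ref{Commutators} it suffices to prove \eqref{Conj} for $u=[a,u_0]$ with $u_0\in R$. In that case each side is a commutator of a lift of $a$ and a lift of $q^{-1}u_0q$. In a central extension such a commutator does not depend on the lifts, so \eqref{Conj} holds.

Now let $g=v\ell u_1u_2$ with $u_1\in N^+_\alpha$ and $u_2\in R$. In $G_\alpha$ write $u_1q=v'\ell'u'\in N^-_\alpha L_\alpha N^+_\alpha$, with all factors near the identity. Then
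\[gq=(v\,\ell v'\ell^{-1})\cdot(\ell\ell')\cdot(u'\,q^{-1}u_2q)\in N^-LN^+.\]
Using \eqref{Conj} we get
\begin{align*}
\sigma(g)\sigma_\alpha(q)&=s(v)s(\ell)\,\sigma_\alpha(u_1q)\,s(q^{-1}u_2q)\,\theta([\ell])\\
&=s(v)s(\ell)s(v')s(\ell')s(u')s(q^{-1}u_2q)\,\theta([\ell\ell'])=\sigma(gq).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Universal}]
Choose a connected open neighbourhood $\Omega$ of $1\in G$ such that Lemma \ref{Local} applies to all $g\in\Omega\Omega$. The subalgebras $\fr l$ and $\fr g(\alpha)$, $\alpha\in\Delta$, generate $\fr g$. By the Chow--Rashevskii theorem, each $g'\in\Omega$ is joined to $1$ within $\Omega$ by finitely many integral curves of left-invariant vector fields from these subalgebras. After subdividing, $g'=q_1\cdots q_n$, where all partial products lie in $\Omega$ and each $q_i$ is an element of $L$ or of some $G_\alpha$ to which Lemma \ref{Local} applies.

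Let $\hat q_i$ be $\sigma(q_i)$ or $\sigma_\alpha(q_i)$ accordingly. Then $\sigma(gg')=\sigma(g)\hat q_1\cdots\hat q_n$ for all $g\in\Omega$. Comparing with $g=1$ gives
\[\sigma(gg')=\sigma(g)\sigma(g')\qquad(g,g'\in\Omega).\]
A local homomorphism from a connected, simply connected Lie group to an abstract group extends to a homomorphism \cite[Ch.~II, \S VII]{Chevalley}. The extension of $\sigma$ is a section of $\widehat G\to G$ near the identity, hence everywhere. So $\widehat G$ splits.
\end{proof}

\section{Proofs of the functorial characterizations}\label{SecChar}

We now prove Theorems \ref{Main} and \ref{Hermitian}, and then compare their hypotheses with the axioms of \cite{HS}.

\subsection{Flag manifolds}\label{MainProof}
Let $\{C_X\}$ satisfy (i)--(iii) of Theorem \ref{Main}. The difference $D_X=C_X-B_X$ satisfies (i) and (ii) and is trivial on $\CP^1$. The projections show that $D_{X\times X'}=(D_X,D_{X'})$. The trivial homomorphism shows that $D_X(o^+,o^-,o^+,o^-)=0$.

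\medskip\noindent\emph{Step 1: projective spaces.}
Let $q=(x,y,z,t)\in\PP(V)^{[4]}$ with $B(q)\ne1$. By Example \ref{Projective} we have $t(x)y(z)\neq t(z)y(x)$, so
\[V={\rm span}(x,z)\oplus(\ker y\cap\ker t).\]
Hence a translate of $q$ comes from the block embedding ${\rm SL}_2(\C)\to{\rm SL}(V)$, and $D(q)=1$.

If $B(q)=1$, choose a quadruple $q'$ in $\CP^1$ with $B(q')\ne1$. The Segre morphism $\PP(V)\times\CP^1\to\PP(V\otimes\C^2)$ induces the multiplication $\C^\times\times\C^\times\to\C^\times$. So $B(q\otimes q')\ne1$, and $D(q)=D(q)D(q')=D(q\otimes q')=1$.

\medskip\noindent\emph{Step 2: reduction to an integer.}
By Step 1 and Proposition \ref{Structure}, it remains to treat irreducible Shilov boundaries. Let $\alpha$ be the Shilov root. The highest weight vector of $V_\alpha$ generates the standard module of $\fr g(\alpha)=\fr{su}(n,1)$ or its dual. For these modules the projective cross ratio pulls back to $\exp\Lca_{\BB^n}$ or its conjugate. By Proposition \ref{Shilov}, the morphism $\check S\to\PP(V_\alpha)$ thus induces $\lambda\mapsto e^\lambda$ or $\lambda\mapsto e^{\bar\lambda}$. Hence $D_{\check S}$ takes values in $2\pi i\Z$.

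So far we have used neither continuity nor \eqref{Cocycle}. This proves the statement on general families made after Theorem \ref{Main}.

\medskip\noindent\emph{Step 3: domains not of tube type.}
If $C$ satisfies \eqref{Cocycle}, then Theorem \ref{Universal} gives $D_{\check S}=\chi\circ B_{\check S}$ with $\chi:\C\to2\pi i\Z$. As $\C$ is divisible, $\chi=0$.

Suppose instead that $C$ is continuous. A non-open Bruhat cell in $X^+$ has the form $P_0^-wo^+$, where $w\neq1$ is of minimal length modulo the Weyl group of $L$. Its codimension is the sum of the multiplicities of the positive roots which $w$ makes negative. These include $\alpha$ and $2\alpha$. So the complement of $\check S^{[4]}$ in $\check S^4$ is closed and a finite union of submanifolds of codimension at least $2$. Thus $\check S^{[4]}$ is connected, and the locally constant function $D_{\check S}$ vanishes.

\medskip\noindent\emph{Step 4: domains of tube type.}
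The morphism $S^1\to S^3$ induces the inclusion $\R+i\pi\Z\subset\C$. So $D$ vanishes on $S^1$ by Step 3, and hence on $(S^1)^r$.

If $C$ satisfies \eqref{Cocycle}, then $D_{\check S}=\chi\circ B_{\check S}$. Here $\chi=0$, because $\iota_\alpha:S^1\to\check S$ induces an isomorphism on $\Lambda$.

If $C$ is continuous, it suffices to show that every component of $\check S^{[4]}$ meets the boundary of a fixed maximal polydisc. After a small perturbation $y\pitchfork t$. Using the connected group $G$ we may assume $(y,t)=(\infty,0)$ in the tube realization over a simple Euclidean Jordan algebra $V$. Then $x$ and $z$ range independently over the invertible elements of $V$. By the spectral theorem and the transitivity of ${\rm Aut}(V)^0$ on Jordan frames \cite[Ch.~III, IV]{FK}, each of them can be joined through invertible elements to the span of a fixed frame. So $D=0$ in all cases.

\medskip\noindent\emph{Step 5: normalization on the circle.}
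Finally let $C$ be continuous, and assume $D_{S^1}=0$ in place of (iii). Put $F(\lambda)=D_{\CP^1}(0,1,\infty,\lambda)$ for $\lambda\in\C^\times$. The first argument of Step 1 and continuity give $D=F\circ B$ on all projective spaces. The Segre morphism shows that $F$ is an endomorphism of $\C^\times$. It is continuous and trivial on $\R^\times$, so $F(\lambda)=(\lambda/|\lambda|)^m$ for some $m\in\Z$.

As in Steps 2 and 3, the function $D_{S^3}-im\,{\rm Im}\,\Lca_{\BB^2}$ takes values in $2\pi i\Z$ and therefore vanishes. Restriction to $S^1$ gives $m=0$. So (iii) holds, and Theorem \ref{Main} is proved.\qed

\subsection{Bounded symmetric domains}\label{HermProof}

\begin{definition}\label{Balanced}
Let $\Dca_1,\Dca_2$ have ranks $r_1,r_2$. A map $f:\Dca_1\to\Dca_2$ is a \emph{balanced tight morphism} if, up to automorphisms of the two domains, it is a homomorphism of Jordan triple systems which maps every minimal tripotent to a tripotent of rank $r_2/r_1$.
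\end{definition}

Such a homomorphism maps $\check S_1$ into $\check S_2$. In tube type it is therefore a unital homomorphism of Jordan algebras for suitable units, and the rank condition says that it preserves the normalized trace. So in tube type this is the notion of \cite[Def.~4.4]{HS}.

\begin{proof}[Proof of Theorem \ref{Hermitian}]
The function $\Lca_\Dca$ is the sum of the functions $\Lca_i$ of the irreducible factors, so it is a cross ratio. For a homomorphism $f$ as in Definition \ref{Balanced}, formula \eqref{Norm} and polarization give $h_2(fz,fw)=h_1(z,w)^{r_2/r_1}$. Hence $f$ preserves transversality and $\Lca/\rk$. This covers linear automorphisms, and therefore all automorphisms. So every family $\psi(\Lca_\Dca/\rk\Dca)$ is functorial.

Conversely let $\{b_\Dca\}$ be functorial. By Theorem \ref{Universal} and Proposition \ref{Shilov},
\begin{equation}\label{Sum}
b_\Dca=\sum_i\chi_i\circ\Lca_i
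\end{equation}
with unique homomorphisms $\chi_i$ depending on $\Dca$. Define $\psi$ by $b_{\BB^2}=\psi\circ\Lca_{\BB^2}$. Subtracting the family given by $\psi$, we may assume $b_{\BB^2}=0$, and we must show that $b_\Dca=0$.

On $(\BB^2)^r$ the permutations of the factors show that all $\chi_i$ are equal. The diagonal embedding of $\BB^2$ gives $\chi_1(r\lambda)=0$ for all $\lambda\in\C$. So $b$ vanishes on $(\BB^2)^r$, and hence on its subdomains $\D^{r-s}\times(\BB^2)^s$. Now let $\Dca$ have rank $r$ and exactly $s$ irreducible factors which are not of tube type. By \eqref{Subdomain} there is a balanced tight embedding $\D^{r-s}\times(\BB^2)^s\to\Dca$. The values of $(\Lca_i)_i$ on its boundary generate $\Lambda_{\check S}$ by Proposition \ref{Shilov}. So all $\chi_i$ in \eqref{Sum} vanish.

The family $\exp(\Lca_\Dca/r)$ is invariant, functorial, and classical on the circle. Its $r$-th power $\exp\Lca_\Dca$ is multiplicative under products, which is the product rule of \cite{HS}. On a maximal polydisc the kernel of Hartnick and Strubel is $\exp(\frac1r\log h)$ \cite[Lemma~4.6]{HS}, and every extremal quadruple in tube type lies in the boundary of such a polydisc \cite[Prop.~2.5]{HS}. So the two cross ratios agree on these quadruples.
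\end{proof}

\subsection{Remarks on the hypotheses}\label{Hyp}
Let $\Dca$ be of tube type, with Jordan algebra $V$ of rank $r$. Move a pairwise transverse quadruple to $(x,\infty,z,0)$, and let $\lambda_1,\dots,\lambda_r\in\C$ be the roots of $\det(x-\lambda z)$. This multiset is invariant under automorphisms. It is concatenated under products, and a balanced tight morphism repeats each root $r_2/r_1$ times. Consequently the four axioms of \cite{HS} survive multiplication of the cross ratio by either of the following factors.

The first factor is $\exp\big(\frac1r\sum_j({\rm Im}\,\lambda_j)^2\big)$. It is continuous. It is non-trivial for real symmetric $2\times2$ matrices, where $x=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $z=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ give the roots $\pm i$. So these axioms cannot characterize a cross ratio on all pairwise transverse quadruples. Some further condition is needed: Theorem \ref{Main} uses more morphisms, and Theorem \ref{Hermitian} uses the identities \eqref{Cocycle}.

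The second factor is $-1$ if $r/d$ is even and $+1$ otherwise, where $d$ is the greatest common divisor of the multiplicities of the roots. Its $r$-th power is $1$, and it is non-trivial on extremal quadruples of $\D^2$. So continuity has to be understood in the uniqueness part of \cite[Thm.~1.1]{HS}, whose proof treats a sign as locally constant.

\appendix
\section{List of notations}
\noindent
\begin{tabular}{ll}
$B_X$ & generalized cross ratio of a flag datum $X$\\
$d$, $\delta$ & coboundary operators of Section \ref{SecConstr}\\
$\Dca$, $\check S$, $h$ & bounded symmetric domain, Shilov boundary, generic norm\\
$\Lca_\Dca$ & logarithmic cross ratio \eqref{LogCR}\\
$\Lambda_X$ & abelianization of the Levi factor $L$\\
$\Theta$ & simple restricted roots defining $P^+$\\
$X^{[4]}$ & quadruples with $x,z$ transverse to $y,t$\\
$X_\alpha$, $\iota_\alpha$ & rank one flag datum of $\alpha$ and its morphism to $X$
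\end{tabular}

\begin{thebibliography}{99}
\bibitem{Beyrer} J.~Beyrer, \emph{Cross ratios on boundaries of symmetric spaces and Euclidean buildings}, Transform. Groups 26 (2021); arXiv:1701.09096.
\bibitem{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, B.~Pozzetti, A.~Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.
\bibitem{BIW} M.~Burger, A.~Iozzi, A.~Wienhard, \emph{Tight homomorphisms and Hermitian symmetric spaces}, Geom. Funct. Anal. 19 (2009); arXiv:0710.5641.
\bibitem{Chevalley} C.~Chevalley, \emph{Theory of Lie Groups I}, Princeton University Press, 1946.
\bibitem{Clerc} J.-L.~Clerc, \emph{An invariant for triples in the Shilov boundary of a bounded symmetric domain}, Comm. Anal. Geom. 15 (2007).
\bibitem{CO} J.-L.~Clerc, B.~{\O}rsted, \emph{The Maslov index revisited}, Transform. Groups 6 (2001).
\bibitem{Deodhar} V.~Deodhar, \emph{On central extensions of rational points of algebraic groups}, Amer. J. Math. 100 (1978).
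\bibitem{DKV} J.~Duistermaat, J.~Kolk, V.~Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983).
\bibitem{FK} J.~Faraut, A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\bibitem{GQX} I.~Grama, J.-F.~Quint, H.~Xiao, \emph{Strong non-arithmeticity for Zariski dense subsemigroups}, arXiv:2607.19841.
\bibitem{HS} T.~Hartnick, T.~Strubel, \emph{Cross ratios, translation lengths and maximal representations}, Geom. Dedicata 161 (2012); arXiv:0908.4101.
\bibitem{Helgason} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{Knapp} A.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.
\bibitem{KR} A.~Kor\'anyi, H.~M.~Reimann, \emph{The complex cross ratio on the Heisenberg group}, Enseign. Math. 33 (1987).
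\bibitem{Kostant} B.~Kostant, \emph{On the existence and irreducibility of certain series of representations}, in: Lie Groups and Their Representations, Halsted, 1975.
\bibitem{KT} L.~Kramer, K.~Tent, \emph{A Maslov cocycle for unitary groups}, Proc. London Math. Soc. 100 (2010), 91--115.
\bibitem{Labourie} F.~Labourie, \emph{Cross ratios, surface groups, ${\rm PSL}(n,\R)$ and diffeomorphisms of the circle}, Publ. Math. IH\'ES 106 (2007).
\bibitem{Loos} O.~Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, lecture notes, Irvine, 1977.
\bibitem{Steinberg} R.~Steinberg, \emph{G\'en\'erateurs, relations et rev\^etements de groupes alg\'ebriques}, Colloque sur la th\'eorie des groupes alg\'ebriques, Bruxelles, 1962.
\bibitem{Wienhard} A.~Wienhard, \emph{Bounded Cohomology and Geometry}, thesis, arXiv:math/0501258.
\bibitem{Wiggerman} M.~Wiggerman, \emph{The fundamental group of a real flag manifold}, Indag. Math. 9 (1998).
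\end{thebibliography}
\end{document}
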